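\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\be}{\mathbf e}
\newcommand{\ep}{\hfill$\square$\medskip}

\begin{document}

\title{Repeated avoided crossings on a magnetic cylinder:\\ electron propagation for long times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
An electron moves on a slowly modulated cylinder in an axial magnetic field. The rotational symmetry is broken by a potential of size $\delta$, the square root of the semiclassical parameter. Exner and Joye showed that second order perturbation theory gives the wave function up to $o(1)$ for bounded times, when an avoided crossing is passed with nonzero velocity. We prove that the same data give it up to $O(\delta(1+t))$, however many crossings have been passed, and that they cannot do better. If the electron comes in from a straight end of the tube, the error is $O(\delta^{1/2})$ uniformly for all times. Wave packets which reach a crossing or the top of a barrier with zero velocity are described up to $o(1)$ in the same time ranges.
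\end{quote}

\section{Introduction}

An electron on a tube of slowly varying radius in an axial magnetic field behaves like a one-dimensional molecule. The angular motion provides the ``electronic'' levels, and the longitudinal motion is semiclassical with a small parameter $\eps$. The levels cross whenever the flux through the tube is a multiple of one half of the flux quantum. A symmetry breaking potential of size $\delta=\sqrt\eps$ turns these crossings into avoided ones, at which a wave packet splits in two.

This model is due to Exner and Joye \cite{EJ}. Their main result, Theorem~5.7, builds on the work of Hagedorn and Joye \cite{HJ1}. It says that the Rayleigh--Schr\"odinger series truncated at second order suffices to describe the splitting of a Gaussian--Hermite packet. The error is $o(1)$, the time interval is bounded, and the packet must reach the crossing with nonzero velocity. In a tube with several bulges and necks, however, the fragments are reflected, split again and interfere, and the number of their histories grows exponentially with time. We ask for how long perturbation theory can follow this process.

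Much has been learned since about a single passage. Rousse \cite{Ro} treated gaps smaller or larger than $\sqrt\eps$. General wave packets were propagated through conical intersections by Fermanian Kammerer, Gamble and Hari \cite{FGH}, with an error of almost $\eps^{1/14}$, and close to them by Curely \cite{Cu}. Expansions to all orders are known at smooth crossings, where the transitions are small \cite{FLR}. For Wigner functions, Fermanian Kammerer and Lasser \cite{FL} justified surface hopping through one avoided crossing, and pointed out that interference can invalidate it at a second one. All these results concern bounded times and transversal passages. Unbounded times have been treated for scalar equations, see e.g.\ \cite{La}, and for scattering with a fixed gap \cite{HJ2}.

Interference is better understood in the stationary theory, which goes back to St\"uckelberg \cite{St}. The work closest to ours is that of Colin de Verdi\`ere \cite{CdV}. He attaches Landau--Zener matrices to the double points of the energy curve and derives quantization rules, excluding the energies at which the velocity vanishes at a crossing or at a critical point of a level. For weaker couplings, Assal, Fujii\'e and Higuchi use such a graph to compute resonances, also when a crossing lies at a turning point \cite{AFH1,AFH2}. We borrow this picture, together with the edge scattering matrix of quantum graphs \cite{KS} and the superposition over energies used in \cite{HJ2}.

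We construct from second order perturbation theory a finite matrix $U(E)$ which describes one step on the graph. An integral of its resolvent over the energy approximates the wave function in norm with the error $O(\delta(1+t))$. The approximation is thus valid for $t=o(1/\delta)$, which is the largest range possible with these data. In the scattering situation there is no restriction on time at all. The condition on the velocity is removed as well: at the critical energies just mentioned, wave packets are still described up to $o(1)$ in the same time ranges.

The proof does not estimate the histories one by one. The matrix $U$ is a contraction, and as a Fourier multiplier in time it delays every signal by a fixed amount. These two properties control the sum of all histories, and the errors made at the vertices are then added by the Plancherel formula.

The graph is described in Section~2 and the matrix in Section~3. Section~4 prepares the estimates. The results are stated in Theorem~\ref{main} and Corollary~\ref{cor}, and the local computations are collected in the appendix.

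\section{Classical Mechanics}

Let $R(x)>0$ be the radius of the tube, $B$ the magnetic field, $V_2(x)$ a symmetric potential, for instance the one induced by curvature, and $\delta W(x,\theta)$ the perturbation. We suppose

\medskip\noindent{\bf H0:} {\it The real functions $R$, $1/R$, $V_2$, $W$ are smooth and bounded together with all their derivatives.}\medskip

\noindent The unperturbed angular states and levels are
\[
\varphi_n(\theta)=\frac{e^{in\theta}}{\sqrt{2\pi}},\qquad
\lambda_n(x)=\frac1{2R(x)^2}\Big(n+\frac{BR(x)^2}2\Big)^2+V_2(x),\qquad n\in\mathbb Z .
\]
At most two levels coincide at any point, and only finitely many come below a given energy. We put $W_{mn}(x)=\langle\varphi_m,W\varphi_n\rangle$ and denote by $W_0$ the common value of the $W_{nn}$.

The electron starts on the level $n_0$ at a point $a$ where this level is simple, with a momentum $\eta\ne0$. Its energy is $E_0=\eta^2/2+\lambda_{n_0}(a)$. If it may change the level at each crossing, it explores the connected component $\Gamma$ of
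\[
\bigcup_n\{(x,p):\ p^2/2+\lambda_n(x)=E_0\}
\]
which contains $(a,\eta)$. A point $(x_0,p)\in\Gamma$ is a {\em vertex} if $p=0$ or if it lies on two of these curves.

\medskip\noindent{\bf H1:} {\it Each vertex is of one of the following types, all functions being evaluated at $x_0$.
\begin{itemize}
\item[\rm(C)] Crossing: $p\ne0$, $\lambda_n=\lambda_m$, and $\lambda_n'\ne\lambda_m'$.
\item[\rm(T)] Turning point: $p=0$, the level $\lambda_n$ is simple, and $\lambda_n'\ne0$.
\item[\rm(B)] Barrier top: $p=0$, the level $\lambda_n$ is simple, $\lambda_n'=0$, and $\lambda_n''<0$.
\item[\rm(G)] Grazing crossing: $p=0$, $\lambda_n=\lambda_m$, the slopes $\lambda_n',\lambda_m'$ are distinct and nonzero, and $W_{nm}\ne0$.
\end{itemize}}
\noindent{\bf H2:} {\it If $\Gamma$ is unbounded, the tube has straight ends: for large $|x|$ the functions $R$, $V_2$ are locally constant and $W=0$.}\medskip

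\noindent We do not require $W_{nm}\ne0$ in case (C). This matters for a homogeneous electric field, which couples only neighbouring values of $n$.

The vertices are isolated, hence finite in number. They cut $\Gamma$ into {\em edges}, oriented by the classical flow. An edge $\alpha$ has a level $n$ and a sign of the momentum, and lies over an open interval $I_\alpha$ on which $\lambda_n$ is simple. We choose points $y_\alpha\in I_\alpha$, with $y_{\alpha_0}=a$ on the initial edge $\alpha_0$. For $E$ near $E_0$ we set
\[
p_n(x,E)=\sqrt{2(E-\lambda_n(x)-\delta W_0(x))}
\]
and call $\int|dx|/p_n$ the travel time.

Next we fix a small $\tau>0$ and then a small $\rho>0$. The {\em zone} of a vertex is the interval $|x-x_0|\le2\rho$, and its {\em collar} is the part where $|x-x_0|\ge\rho$. We arrange that the travel time between $y_\alpha$ and the zones at the ends of $\alpha$ exceeds $7\tau$, that a zone of type (C) is traversed in a time less than $\tau$, and that zones with different centres are disjoint. In each zone the levels involved stay away from all the others.

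The energy $E_0$ is {\em regular} if all vertices are of types (C) and (T). We then work in a small fixed interval $J$ around $E_0$. Otherwise $E_0$ is {\em critical}. To each vertex (B), and to each vertex (G) with $\lambda_n'\lambda_m'<0$, we then attach the {\em exceptional value}
\begin{equation}\label{exc}
\cE_*=W_0,\qquad\text{respectively}\qquad
\cE_*=W_0-\frac{2|W_{nm}|\,|\lambda_n'\lambda_m'|^{1/2}}{|\lambda_n'-\lambda_m'|},
\end{equation}
and we take $J=E_0+\delta J'$, where $J'$ is any compact set free of exceptional values. Note that $\delta$ is the energy spread of a coherent state.

In both cases the constructions are made in a slightly larger window of the same kind. It contains the support of a cutoff $0\le\kappa\le1$ with $\kappa=1$ on $J$ and $\partial_E^j\kappa=O(\delta^{-j})$. All estimates are uniform in this window and hold for small $\delta$. A quantity is {\em negligible} if it is $O(\delta^M)$ for every $M$. We put $L=\ln(1/\delta)$ if $\Gamma$ has a vertex (B), and $L=1$ otherwise.

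\section{Quantum Mechanics}

With $\eps=\delta^2$, the equation derived in \cite{EJ} is $i\eps\partial_t\psi=H\psi$ in $L^2(\R\times S^1)$, where
\begin{equation}\label{H}
H=-\frac{\eps^2}2\partial_x\frac1{1+\eps^2R'(x)^2}\partial_x+g+\delta^3Z,\qquad
g=\sum_n\lambda_n(x)|\varphi_n\rangle\langle\varphi_n|+\delta W .
\end{equation}
The real potential $Z(x,\theta,\delta)$ stands for all terms beyond second order. It is uniformly bounded, and vanishes outside a fixed compact set if $\Gamma$ is unbounded. Theorem~5.7 of \cite{EJ} is stated for $Z=0$. The operator $H$ is self-adjoint on the Sobolev space $H^2$.

We recall what perturbation theory gives, cf.\ \cite[Chaps.~II, VII]{Ka}. Let $\mathcal C$ be a set of one or two levels, separated from the others on a compact interval. Let $P$ and $P_\delta(x)$ be the corresponding unperturbed and perturbed spectral projections. The isometry $P_\delta P(PP_\delta P)^{-1/2}$, defined on $\operatorname{Ran}P\simeq\mathbb C^{|\mathcal C|}$, intertwines $g$ with a Hermitian matrix. We denote by $T$ and $G$ the Taylor polynomials of degree two in $\delta$ of the isometry and of the matrix. Thus $gT-TG=O(\delta^3)$ and
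\[
G_{mn}=\lambda_n\delta_{mn}+\delta W_{mn}+\frac{\delta^2}2\sum_{k\notin\mathcal C}W_{mk}W_{kn}\Big(\frac1{\lambda_m-\lambda_k}+\frac1{\lambda_n-\lambda_k}\Big).
\]
{\em Our approximation uses only $G$ and $T$.} Since $P$ is independent of $x$, the $x$-derivatives of $T$ are $O(\delta)$. Consequently
\begin{align}\label{red}
(H-E)Tv={}&T\big(-\tfrac{\eps^2}2v''+(G-E)v\big)+\big((g+\delta^3Z)T-TG\big)v\nonumber\\
&+O\big(\delta^3|\eps v'|+\delta^4|v|+\delta^4|\eps^2v''|\big).
\end{align}

For $\mathcal C=\{n\}$ we write $T=T_n$. Then $G=\lambda_n+\delta W_0+\eps\lambda_n^{(2)}$, where $\lambda^{(2)}_n=\sum_{k\ne n}|W_{nk}|^2/(\lambda_n-\lambda_k)$. The WKB wave of an edge with level $n$ and sign $\pm$ is
\begin{equation}\label{wkb}
u_\alpha(x,E)=p_n^{-1/2}\exp\Big(\pm i\int_{y_\alpha}^xk_n\Big)\,T_n,\qquad k_n=\frac{p_n}\eps-\frac{\lambda_n^{(2)}}{p_n}.
\end{equation}
It is used only at distance at least $\rho$ from the ends of $I_\alpha$, and is set to zero outside $I_\alpha$. Since $(\eps k_n)^2=2(E-G)+O(\eps^2)$, formula (\ref{red}) gives $(H-E)u_\alpha=O(\delta^3)$. On a straight end, $u_\alpha$ is an exact plane wave.

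We now define a matrix $U(E)$ indexed by the edges. Its entry $U_{\alpha'\alpha}$ vanishes unless $\alpha$ ends at the vertex where $\alpha'$ starts, and in that case
\begin{equation}\label{U}
U_{\alpha'\alpha}(E)=M_{\alpha'\alpha}\exp\Big(i\int k\,|dx|\Big).
\end{equation}
The integral follows the classical path from $y_\alpha$ to $y_{\alpha'}$. The wave number is $k=k_n$ on the level $n$, apart from a modification near the vertex. This modification and the factor $M$ are as follows.

\medskip\noindent{\bf Type (C).} Call the two levels $1$ and $2$, with $\lambda_1<\lambda_2$ on the incoming side. Put $\gamma=G_{12}/\delta$ and, at $x_0$,
\[
2r=|\lambda_1'-\lambda_2'|,\quad p=p_1=p_2,\quad \beta=\frac{\gamma}{\sqrt{2rp}},\quad \nu=|\beta|^2,\quad\nu_0=\frac{|W_{12}|^2}{2rp}.
\]
The singular term $\lambda_n^{(2)}/p_n$ of $k$ is omitted for $|x-x_0|<\ell_0:=\delta\sqrt{p/2r}$, and
\begin{equation}\label{LZ}
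M=\begin{pmatrix}e^{-\pi\nu}&-\bar b\\ b&e^{-\pi\nu}\end{pmatrix},\qquad
b=\delta^{2i(\nu_0-\nu)}\,b_0,\qquad
b_0=\frac{\sqrt{2\pi}\,\bar\beta\,e^{-3\pi i/4-\pi\nu/2}}{\Gamma(1+i\nu)} .
\end{equation}
This matrix is unitary, because $|b_0|^2=1-e^{-2\pi\nu}$.

\medskip\noindent{\bf Types (T), (B), (G).} Take for $\mathcal C$ the levels involved. Let $\mu(x)$ be the eigenvalue of $G$ which equals $\lambda_n+O(\delta)$ where $\alpha$ enters the zone, and let $Q_0=2(E-\mu)$. The path is that of a particle of energy $E$ in the potential $\mu$, and $M_{\alpha'\alpha}\ne0$ only for the edge $\alpha'$ along which it leaves. We set
\[
M_{\alpha'\alpha}=\begin{cases}-i&\text{if the particle is reflected,}\\ 1&\text{if it passes a vertex (B),}\\ -W_{mn}(x_0)/|W_{mn}(x_0)|&\text{if it passes a vertex (G) from level $n$ to $m$.}\end{cases}
\]
For $|x-x_0|<\rho$ we take $k=\sqrt{Q_*}/\eps$, and a reflection takes place at the first zero $x_*$ of $Q_*$. In cases (T) and (B), $Q_*=Q_0$.

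In case (G) the effective semiclassical parameter is only $\delta^{1/2}$, and a correction is needed. For a function $Q$ let $\zeta[Q]$ be its Liouville or Langer variable \cite{Ol}: $\zeta'^2=Q$ if the particle passes, and $\zeta\zeta'^2=Q$ with $\zeta=0$ at the turning point if it is reflected. Let $\Phi$ be a normalized eigenvector of $G$ for $\mu$ with $\langle\Phi,\Phi'\rangle=0$. Then
\begin{equation}\label{Qs}
Q_*=Q_0+\eps^2\big(Q_2-\tfrac12\{\zeta[Q_0],x\}\big),\qquad
Q_2=-|\Phi'|^2+2Q_0\langle\Phi',(G-\mu)^{-1}\Phi'\rangle .
\end{equation}
Here $\{\cdot,x\}$ is the Schwarzian derivative and the inverse is taken on $\Phi^\perp$. The two terms of $Q_2$ are the known Born--Huang and effective mass corrections \cite{PST}.

\medskip
At these three types of vertices the paths match the incoming edges bijectively with the outgoing ones. Hence $U(E)$ is a contraction, and it is unitary if $\Gamma$ is bounded.

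\section{Quantum Propagation}

The first step is to continue the waves (\ref{wkb}) through the vertices.

\begin{prop}\label{local}
Let $\alpha$ end at a vertex. In the zone of this vertex there is a smooth function $u^\circ_\alpha(x,E)$, given by (\ref{vC}) or (\ref{vS}) below, with the following properties.

{\rm(a)} In the $L^2$ norm of the zone, $\|u_\alpha^\circ\|\le CL^{1/2}$ and $\|(H-E)u^\circ_\alpha\|\le C\delta^3L^{1/2}$. There is a self-adjoint $\widetilde H=H+\Lambda(x)$, independent of $E$ and $\alpha$, such that $\sup_x\|\Lambda(x)\|\le C\delta^3$ and $\|(\widetilde H-E)u^\circ_\alpha\|\le C\delta^3$.

{\rm(b)} On the collar, $u^\circ_\alpha-u_\alpha-\sum_{\alpha'}U_{\alpha'\alpha}u_{\alpha'}$ and its image under $\eps\partial_x$ are $O(\delta)$.

{\rm(c)} For each $x$, $u^\circ_\alpha$ is a sum of at most three terms $A(E)e^{iS(E)/\eps}$ with real $S$. On the support of $A$, uniformly in $x$,
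\begin{equation}\label{symb}
\|\partial_E^jA\|\le C_j\delta^{-1-7j/4}\quad(j\ge0),\qquad |\partial_E^{j+1}S|\le C_j\delta^{-7j/4}\quad(j\ge1),
\end{equation}
and $\partial_ES\ge6\tau$. The same is true of $U_{\alpha'\alpha}$, and of $U_{\alpha'\alpha}u_{\alpha'}(x)$ for $x$ in the collar or between it and $y_{\alpha'}$.
\end{prop}

\noindent The proof is deferred to the appendix.

Let $\chi_\alpha$ be a smooth function which rises from $0$ to $1$ along $\alpha$. It does so on a closed interval preceding $y_\alpha$ by travel times strictly between $2\tau$ and $3\tau$. If $\alpha$ ends at a vertex, take a cutoff $\chi$ supported inside the zone and equal to one for $|x-x_0|\le\rho$, and put
\[
\cP_\alpha=\chi\,u^\circ_\alpha+(1-\chi)\Big(\chi_\alpha u_\alpha+\sum_{\alpha'}U_{\alpha'\alpha}(1-\chi_{\alpha'})u_{\alpha'}\Big).
\]
This wave is emitted on $\alpha$ and absorbed on the following edges. If $\alpha$ runs to infinity, put $\cP_\alpha=\chi_\alpha u_\alpha$. The sources are $\cS_\alpha=i\eps^{-1}[H,\chi_\alpha]u_\alpha$. We regard $\cP=(\cP_\alpha)$ and $\cS=(\cS_\alpha)$ as row vectors. The commutator $[H,\chi]$ is $O(\eps)\,\eps\partial_x+O(\eps^2)$, so (a) and (b) give
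\begin{equation}\label{key}
(H-E)\cP=-i\eps\,\cS\,(1-U)+\eps\cD,\qquad\|\cS\|\le C,\quad\|\cD\|\le C\delta L^{1/2}.
\end{equation}
Both $\cS$ and $\cD$ are supported in a fixed compact interval. The same identity holds for $\widetilde H$, with $\|\cD\|\le C\delta$.

We pass from energy to time by the unitary transform
\[
\cF F(t)=(2\pi\eps)^{-1/2}\int e^{-iEt/\eps}F(E)\,dE .
\]
For any multiplier $A(E)$ we have $\cF(\kappa AF)=\check A*\cF F$, where
$\check A(t)=(2\pi\eps)^{-1}\int e^{-iEt/\eps}\kappa A\,dE$.
For $F\in L^2$ the function $\cF(\kappa\cP F)(t)$ is smooth in $t$ with values in the domain of $H$, and
\begin{equation}\label{crude}
\sup_t\|\cF(\kappa\cP F)(t)\|\le C\delta^{-2}\|F\| .
\end{equation}
This follows from the Schwarz inequality on a compact $x$-interval, and from the Plancherel formula in $x$ on the straight ends.

Let $\chi^0$ be obtained from $\chi_{\alpha_0}$ by switching it off again, at travel times strictly between $2\tau$ and $3\tau$ after the point $a$. The next lemma expresses causality.

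\begin{lem}\label{causal}
We have $\|\check A(t)\|\le C_M\delta^M\langle t\rangle^{-2}$ for all $M$ in the following cases:
\[
\begin{array}{ll}
A=U,\quad t\le5\tau;&A=\cS,\quad t\notin(-3\tau,-2\tau);\\[2pt]
A=\cP,\quad t\le-3\tau;\qquad&A=\cP_{\alpha_0}-\chi^0u_{\alpha_0},\quad t\le2\tau .
\end{array}
\]
\end{lem}

\noindent{\sl Proof:} At fixed $x$, each of these functions is a sum of terms of the form (\ref{symb}). For the terms covered by Proposition~\ref{local}(c) we have $\partial_ES\ge6\tau$. For the remaining ones, which come from (\ref{wkb}), $\partial_ES$ is the signed travel time from $y_\alpha$ to $x$. By the choice of the cutoffs, $|\partial_ES-t|\ge c\langle t\rangle$ in each case. Every integration by parts in $E$ therefore gains a factor $C\delta^{1/4}\langle t\rangle^{-1}$. On an edge running to infinity, $\partial_ES$ grows like $|x|$ and the higher derivatives of $S$ are $O(\langle x\rangle)$. The gain is then $C\delta^{1/4}(\langle t\rangle+|x|)^{-1}$, so we can take the $L^2$ norm in $x$. \ep

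Call a family $f=f_\delta\in L^2(\R)$ {\em admissible} if $\operatorname{supp}f\subset J$, $\|f\|\le1$, and $\|\cF f\|_{L^2(|t|>\tau)}$ is negligible. With $\be_\alpha$ the standard basis vectors, put
\[
f_k=\big((1-\delta)U\big)^k\be_{\alpha_0}f,\qquad F_N=\sum_{k<N}f_k,\qquad F=\sum_{k\ge0}f_k .
\]
The factor $1-\delta$ makes the series converge, at a cost comparable to that of $\cD$.

\begin{lem}\label{flux}
There are $\tilde f_k$ such that $\sum_k\|f_k-\tilde f_k\|$ is negligible, $\cF\tilde f_0$ is supported in $[-\tau,\tau]$, and $\cF\tilde f_k$ is supported in $t\ge(5k-1)\tau$. Moreover, $\|F_N\|\le C\sqrt N$ for all $N$. If $\alpha_0$ comes from infinity, then $\|F\|\le C$.
\end{lem}

\noindent{\sl Proof:} Let $V(E)=(1-\delta)\int_{5\tau}^\infty e^{iEt/\eps}\check U(t)\,dt$. By Lemma~\ref{causal}, $V-(1-\delta)\kappa U$ is negligible uniformly on $\R$, so $\|V(E)\|\le1-\delta/2$. Define $\tilde f$ by restricting $\cF f$ to $[-\tau,\tau]$, and put $\tilde f_k=V^k\be_{\alpha_0}\tilde f$. The supports are as claimed. By telescoping, $\|f_k-\tilde f_k\|$ is at most $(k+1)(1-\delta/2)^{k-1}$ times a negligible number, and the sum over $k$ is negligible.

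The partial sums satisfy $\tilde F_{N+1}=\be_{\alpha_0}\tilde f+V\tilde F_N$. The two terms have disjoint supports in time, hence are orthogonal. Thus $\|\tilde F_{N+1}\|^2\le1+\|\tilde F_N\|^2$, and $\|\tilde F_N\|^2\le N$.

For the last claim we use the transposed matrix $V^{\mathsf T}$. If $\alpha_0$ starts at no vertex, the corresponding row of $V$ vanishes, so $V^{\mathsf T}\be_{\alpha_0}=0$. Fix $\alpha$ and let $X=(1-V^{\mathsf T})^{-1}\be_\alpha\tilde f\in L^2$. Again $X=\be_\alpha\tilde f+V^{\mathsf T}X$ is an orthogonal sum, whence
\[
\|X\|^2\le1+\|V^{\mathsf T}X\|^2\le1+\|X\|^2-\|X_{\alpha_0}\|^2 .
\]
So $\|X_{\alpha_0}\|\le1$. But $X_{\alpha_0}$ is the component $\alpha$ of $(1-V)^{-1}\be_{\alpha_0}\tilde f=\sum_k\tilde f_k$. The squared norm of this sum is therefore at most the number of edges. \ep

\section{Propagation for Long Times}

To an admissible $f$ we associate the initial state $\psi_f=\chi^0\,\cF(u_{\alpha_0}f)(0)$ and the approximate solution
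\begin{equation}\label{Psi}
\Psi_f(t)=\frac1{\sqrt{2\pi\eps}}\int e^{-iEt/\eps}\,\cP(E)\big(1-(1-\delta)U(E)\big)^{-1}\be_{\alpha_0}\,f(E)\,dE .
\end{equation}
Let us relate these states to the usual wave packets
\begin{equation}\label{WP}
\mathrm{WP}\phi=\delta^{-1/2}\phi\Big(\frac{x-a}\delta\Big)e^{i\eta(x-a)/\eps}\varphi_{n_0}(\theta),
\end{equation}
where $\phi$ is a Schwartz function of norm one. Let $\hat\phi_1$ be the unitary Fourier transform of $\phi_1(y)=\phi(y)e^{i\lambda_{n_0}'(a)y^2/2\eta}$. Define $\xi$ by $\eta+\delta\xi=\operatorname{sign}(\eta)\,p_{n_0}(a,E)$, and put
\begin{equation}\label{f}
f(E)=\kappa_0(E)\big(\delta\,p_{n_0}(a,E)\big)^{-1/2}\hat\phi_1(\xi).
\end{equation}
Here $0\le\kappa_0\le1$ is a smooth cutoff supported in $J$. For regular $E_0$ it is fixed and equal to one near $E_0$, and we set $\Delta_\phi=0$. For critical $E_0$ we take $\kappa_0(E)=\sigma((E-E_0)/\delta)$, where the compact support of $\sigma$ contains no exceptional value, and we set
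\[
\Delta_\phi=\big\|\big(1-\sigma(\eta\xi+W_0(a))\big)\hat\phi_1\big\|_{L^2(d\xi)} .
\]

\begin{lem}\label{packet}
The function (\ref{f}) is admissible, and $\|\psi_f-\mathrm{WP}\phi\|\le\Delta_\phi+C\delta$.
\end{lem}

\noindent This is also proved in the appendix. We come to the main result.

\begin{thm}\label{main}
Assume {\bf H0}--{\bf H2}, and let $f$ be admissible. The energy $E_0$ may be regular or critical. For small $\delta$ and all $t\ge0$,
\begin{equation}\label{est1}
\|e^{-itH/\eps}\psi_f-\Psi_f(t)\|\le C\delta(1+t).
\end{equation}
If the initial edge comes from infinity, then also, for all $t\ge0$,
\begin{equation}\label{est2}
\|e^{-itH/\eps}\psi_f-\Psi_f(t)\|\le CL^{1/2}\min\big\{\delta(1+t)^{1/2},\ \delta^{1/2}\big\}.
\end{equation}
The constants depend on $f$ only through the bounds in the definition of admissibility.
\end{thm}

\noindent{\sl Proof:} We use Duhamel's formula in the form
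\begin{equation}\label{duh}
(H-i\eps\partial_t)\Psi=\eps\varrho\quad\Longrightarrow\quad\|e^{-itH/\eps}\Psi(0)-\Psi(t)\|\le\int_0^t\|\varrho(s)\|\,ds .
\end{equation}
The evolutions generated by $H$ and $\widetilde H$ differ in norm by at most $C\delta t$. It is thus enough to prove (\ref{est1}) for $\widetilde H$, for which $\|\cD\|\le C\delta$.

Let $N=\lfloor t/\tau\rfloor+1$ and $\Psi_N=\cF(\cP F_N)$. By (\ref{crude}) and Lemma~\ref{flux} we may replace $f_k$ by $\tilde f_k$ whenever we apply Lemma~\ref{causal}. The sum of the $\tilde f_k$ with $k\ge N$ has norm $O(1/\delta)$ and is supported at times at least $(5N-1)\tau$. Hence $\Psi_f-\Psi_N$ is negligible up to the time $(5N-4)\tau\ge t$, uniformly in $N$. In the same way the terms with $k\ge1$ contribute negligibly at time zero. The last case of Lemma~\ref{causal} then shows that $\Psi_N(0)-\psi_f$ and $\Psi_f(0)-\psi_f$ are negligible.

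Since $(1-U)F_N=f_0-f_N-\delta UF_N$, the identity (\ref{key}) gives
\begin{equation}\label{res}
(\widetilde H-i\eps\partial_s)\Psi_N=\eps\,\cF\big(-i\cS f_0+i\cS f_N+(\cD+i\delta\cS U)F_N\big).
\end{equation}
By Lemma~\ref{causal}, $\cF(\cS f_0)$ is negligible in $L^2(s\ge0)$, and $\cF(\cS f_N)$ is negligible in $L^2(s\le t)$. By the Plancherel formula and Lemma~\ref{flux}, the transform of the last term has norm at most $C\delta\sqrt N$ in $L^2$ of time and space. Now (\ref{duh}) and the Schwarz inequality bound the error by $C\delta\sqrt{tN}$ plus a negligible term. This proves (\ref{est1}).

For (\ref{est2}) we keep the operator $H$ and use (\ref{res}) with $N=\infty$. As $\|F\|\le C$, we get $(H-i\eps\partial_t)\Psi_f=\eps\varrho$ with
\begin{equation}\label{L2}
\int_0^\infty\|\varrho\|^2dt\le C\delta^2L,\qquad\int_0^\infty\|\Psi_f\|^2_{L^2(\Omega)}dt\le C_\Omega L
\end{equation}
for each compact $x$-interval $\Omega$. By (\ref{duh}) the error is at most $C\delta L^{1/2}(1+t)^{1/2}$. This settles the times $t\le2/\delta$.

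It remains to show that by then the electron has left. Let $\Omega$ contain the supports of $\cS$, $\cD$ and of the compactly supported $\cP_\alpha$, and be so large that the tube is straight and $W=Z=0$ outside it. By (\ref{L2}) there is $t_1\in[1/\delta,2/\delta]$ at which $\Psi_f$ has norm $O((L\delta)^{1/2})$ within distance $3$ from $\Omega$.

On each end, $\Psi_f$ coincides with a sum of free waves $\omega_\alpha(t)$, one for each edge running to infinity. They have bounded norms, and their momenta point outwards and lie in a compact set away from zero. Let $H_\alpha$ be the corresponding free Hamiltonian on the line. Let $\Pi_\alpha$ be a smooth, compactly supported cutoff to outward momenta, equal to one near that set. Let $j_1$ and $j_2$ be cutoffs on the same end which rise from $0$ to $1$ at distances from $\Omega$ in $(0,1)$ and $(2,3)$ respectively. Put
\[
\Xi(t)=\sum_\alpha j_1\,e^{-i(t-t_1)H_\alpha/\eps}\,\Pi_\alpha\,j_2\,\omega_\alpha(t_1),\qquad t\ge t_1 .
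\]
Since $(1-\Pi_\alpha)j_2\omega_\alpha$ is negligible, $\Xi(t_1)=\Psi_f(t_1)+O((L\delta)^{1/2})$. Only the commutator with $j_1$ contributes to $(H-i\eps\partial_t)\Xi$. No outward ray leads from $\operatorname{supp}j_2$ to $\operatorname{supp}j_1'$, so integration by parts in the momentum bounds this term by $C_M\delta^M\langle t-t_1\rangle^{-2}$. By (\ref{duh}), the exact solution stays within $C(L\delta)^{1/2}$ of $\Xi(t)$ for all $t\ge t_1$. Finally, $\Xi$ vanishes on $\Omega$, so
\[
\frac d{dt}\|\Psi_f-\Xi\|^2\le2\|\varrho\|\,\|\Psi_f\|_{L^2(\Omega)}+C_M\delta^M\langle t-t_1\rangle^{-2}\|\Psi_f-\Xi\| .
\]
Integrating and using (\ref{L2}) we find $\|\Psi_f-\Xi\|^2\le CL\delta$ for all $t\ge t_1$. \ep

\begin{cor}\label{cor}
Let $\psi(t)$ be the solution with the initial state (\ref{WP}), and let $f$ be given by (\ref{f}).

{\rm(i)} If $E_0$ is regular, then $\|\psi(t)-\Psi_f(t)\|\le C\delta(1+t)$ for all $t\ge0$. If the initial edge comes from infinity, this norm is also at most $C\delta^{1/2}$.

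{\rm(ii)} If $E_0$ is critical, then $\|\psi(t)-\Psi_f(t)\|\le\Delta_\phi+C_\sigma\delta(1+t)$. Given $t_\delta=o(1/\delta)$, one can choose $\sigma=\sigma_\delta$ so that the error is $o(1)$ uniformly on $[0,t_\delta]$. If the initial edge comes from infinity, this can be achieved on $[0,\infty)$.
\end{cor}

\noindent{\sl Proof:} Combine the theorem with Lemma~\ref{packet}. There are finitely many exceptional values, so $\Delta_\phi\to0$ along a suitable sequence of cutoffs $\sigma$. For the last two claims, run through this sequence slowly enough as $\delta\to0$. \ep

\noindent{\bf Remarks:} 1. {\em The bound (\ref{est1}) is optimal for second order data.} Let $\Gamma$ be bounded. The Hamiltonians with $Z=0$ and $Z=1$ have the same perturbation series up to second order, and their solutions differ by the factor $e^{-i\delta t}$. Any approximation built from these data therefore misses one of them by at least $|\sin(\delta t/2)|\,\|\psi(0)\|$. Within the class (\ref{H}), neither the rate $\delta$ nor the range $t=o(1/\delta)$ can be improved.

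\smallskip\noindent 2. The situation of \cite{EJ} is that of one vertex (C) and bounded $t$. With their normalization $W_{12}=r$ and the velocity $\eta^0$ we have $\nu_0=r/2\eta^0$, and one recognizes in (\ref{LZ}) the coefficients of their Theorem~5.7, up to the conventions for the phases. Our estimate also holds while the packet is inside the crossing region.

\smallskip\noindent 3. For a bounded time interval, {\bf H1} is needed only on a neighbourhood of the part of $\Gamma$ reached in that time, and {\bf H2} is not needed. One cuts off the edges beyond that part. This adds to (\ref{res}) finitely many sources, which for small $\tau$ are negligible by the proof of Lemma~\ref{causal}.

\smallskip\noindent 4. The theorem is not restricted to coherent states. For any $h\in L^2(-\tau/2,\tau/2)$ of norm one, the function $\kappa_0\cF^{-1}h$ is admissible with bounds independent of $h$. The estimates thus hold in operator norm on this class of data.

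\smallskip\noindent 5. At a critical energy we obtain the rate $\delta(1+t)$ for the dense set of profiles with $\Delta_\phi=0$, and only $o(1)$ for the others. The constants are not uniform as $E_0$ approaches a critical energy. We do not know whether the exponent $1/2$ of $\delta$ in (\ref{est2}) is optimal.

\section{Appendix}

\noindent{\bf Proof of Proposition~\ref{local}:} We put $x_0=0$. After a reflection of the axis we may suppose that $\alpha$ arrives from the left.

\medskip\noindent{\em Step 1: the solution at a crossing.} We use an elementary, low order version of the Landau--Zener normal form, cf.\ \cite{CdV}. The matrix $K=\sqrt{2(E-G)}$ is positive, and equals $\operatorname{diag}(p_1,p_2)+O(\delta)$ with all derivatives. Suppose that $c$ is bounded and
\begin{equation}\label{first}
-i\eps c'=(K+O(\delta^3))\,c,
\end{equation}
where the error term is a matrix which is $O(\delta^3)$ with its derivatives. Then $v=K^{-1/2}c$ satisfies
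\[
\eps^2v''+K^2v=i\eps\big[(K^{1/2})'+(K^{-1/2})'K\big]c+O(\delta^3)=O(\delta^3),
\]
because the bracket vanishes for diagonal $K$. By (\ref{red}), $(H-E)Tv=O(\delta^3)$.

To solve (\ref{first}), note that $K^2$ has the upper off-diagonal entry $-2\delta\gamma$ and the diagonal entries $p_j^2-2\eps m_j$, where $m_j$ is the coefficient of $\delta^2$ in $G_{jj}$. We expand in the powers of $\delta$ displayed here, treating $p_j$ and $\gamma$ as given functions:
\[
K=\Sigma'-\begin{pmatrix}d_0+\eps d_2&\delta\omega\\ \delta\bar\omega&-d_0-\eps d_2\end{pmatrix}+O(\delta^3),\qquad d_0=\frac{p_2-p_1}2,\quad\omega=\frac{2\gamma}{p_1+p_2}.
\]
Here $\Sigma=\frac12\int_0^x(p_1+p_2)+\eps\Sigma_2$, the functions $d_2,\Sigma_2$ are smooth and real, and $\Sigma_2(0)=0$.

Since $d_0=rx/p+O(x^2)$, there is a smooth $z_0$ with $z_0z_0'=2d_0$, $z_0(0)=0$ and $z_0'>0$. We have $z_0'(0)=\sqrt{2r/p}$ and $\omega(0)=\beta z_0'(0)$. The off-diagonal anti-Hermitian matrix $X$ with $X_{12}=(\beta z_0'-\omega)/2d_0$ is therefore smooth. Conjugation by $e^{\delta X}$ replaces $\omega$ by $\beta z_0'$. The terms of order $\delta^2$ which it creates are diagonal and traceless, so they only change $d_2$ into some $\tilde d_2$. With the smooth functions $z_2=2z_0^{-1}\int_0^x\tilde d_2$ and $z=z_0+\eps z_2$ we obtain
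\begin{equation}\label{nf}
e^{-\delta X}Ke^{\delta X}=\Sigma'-z'\begin{pmatrix}z/2&\delta\beta\\ \delta\bar\beta&-z/2\end{pmatrix}+O(\delta^3).
\end{equation}
Thus (a) holds for
\begin{equation}\label{vC}
u^\circ_\alpha=e^{i\vartheta_\alpha}\,TK^{-1/2}e^{i\Sigma/\eps}e^{\delta X}\,Y(z/\delta),\qquad
iY'(s)=\begin{pmatrix}s/2&\beta\\ \bar\beta&-s/2\end{pmatrix}Y(s),
\end{equation}
where the real constant $\vartheta_\alpha$ will be fixed in a moment.

If $\alpha$ has the level $1$, we take the solution in parabolic cylinder functions
\[
Y(s)=e^{-\pi\nu/4}\big(D_{-i\nu}(-e^{i\pi/4}s),\ e^{-3\pi i/4}\bar\beta\,D_{-i\nu-1}(-e^{i\pi/4}s)\big).
\]
For the level $2$ we take $(-\bar Y_2,\bar Y_1)$. Recall from \cite[\S16.5]{WW} that $D_n(\varsigma)=\varsigma^ne^{-\varsigma^2/4}(1+O(\varsigma^{-2}))$ in closed subsectors of $|\arg\varsigma|<3\pi/4$, locally uniformly in $n$, and that
\[
D_n(\varsigma)=e^{-i\pi n}D_n(-\varsigma)+\frac{\sqrt{2\pi}}{\Gamma(-n)}e^{-i\pi(n+1)/2}D_{-n-1}(i\varsigma).
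\]
With $\Theta(s)=s^2/4+\nu\ln|s|$ this gives, up to $O(1/|s|)$,
\begin{equation}\label{Yas}
Y=(e^{-i\Theta},0)\quad(s\to-\infty),\qquad Y=(e^{-\pi\nu}e^{-i\Theta},\ b_0e^{i\Theta})\quad(s\to+\infty).
\end{equation}
By Cauchy's estimates we can also write $Y=\sum_\pm Y_\pm e^{\pm is^2/4}$, where $Y_\pm$ and all their derivatives in $s,\beta,\bar\beta$ are $O(\langle s\rangle)$.

\medskip\noindent{\em Step 2: matching at a crossing.} For $x\ne0$, compare the coefficients of $\delta^2$ in the eigenvalues of the two sides of (\ref{nf}). With the upper sign for $j=1$, this yields the identity
\[
\Sigma_2'\mp\Big(\frac{(z_0z_2)'}2+\nu\frac{z_0'}{z_0}\Big)=-\frac{\lambda_j^{(2)}}{p_j}\mp\frac{|\gamma|^2-|W_{12}|^2}{(\lambda_1-\lambda_2)p_j}.
\]
The last fraction is $(\nu-\nu_0)/x+O(\delta)$, and $\nu-\nu_0=O(\delta)$. Integrate from $\ell_0\operatorname{sign}x$ to a point $x$ of the collar. As $|z_0(\pm\ell_0)|=\delta(1+O(\delta))$, we find
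\[
\frac{\Sigma}\eps\mp\Theta(z/\delta)=\int_0^xk\ \pm(\nu-\nu_0)\ln\delta+O(\delta),
\]
where $k$ is the modified wave number of the level $j$. We choose $\vartheta_\alpha=\int_{y_\alpha}^0k\mp(\nu-\nu_0)\ln\delta$, the sign being that of the level of $\alpha$. On the collar $|z/\delta|\ge c/\delta$, so (\ref{Yas}) gives (b) with the matrix (\ref{LZ}). The statement about $\eps\partial_x$ follows from $\eps v'=iKv+O(\eps)$.

The decomposition of $Y$ gives (c) with $S=\int_{y_\alpha}^0p_n+\int_0^xp_j$, $j=1,2$. Indeed, an $E$-derivative of the amplitude costs at most $C/\delta$, and $\partial_ES\ge7\tau-\tau$. The same applies to $U_{\alpha'\alpha}$ and $U_{\alpha'\alpha}u_{\alpha'}$.

\medskip\noindent{\em Step 3: scales at the other vertices.} We treat the remaining types together, with the weights
\[
\text{(T)}\ \ \ell=q=1;\qquad\text{(B)}\ \ \ell=\sqrt{x^2+\delta},\ q=\ell^2;\qquad\text{(G)}\ \ \ell=q=\sqrt{x^2+\delta^2}.
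\]
We write $A=O_*(m)$ if $|\partial_x^j\partial_E^kA|\le C_{jk}\,m\,\ell^{-j}q(0)^{-k}$ for all $j,k$. In each case $Q_0=O_*(q)$. In case (G) this holds because $G-E_0=O_*(\ell)$ and the gap of $G$ is comparable to $\ell$. For the same reason $\Phi=O_*(1)$ and $(G-\mu)^{-1}=O_*(\ell^{-1})$.

In cases (B) and (G) introduce $y=x/\ell(0)$ and $\cE=(E-E_0)/\delta$. As $\delta\to0$, the function $(\mu-E_0)/\delta$ converges locally in $C^\infty$, respectively to $W_0+\lambda_n''y^2/2$ and to an eigenvalue of
\[
W_0+\begin{pmatrix}\lambda_n'y&W_{nm}\\W_{mn}&\lambda_m'y\end{pmatrix},
\]
with coefficients taken at $x=0$. If the slopes have the same sign, the derivative of either eigenvalue lies between them, and there is exactly one turning point, which is simple. If they have opposite signs, both incoming edges continue into the lower eigenvalue. In that case, as in case (B), the limit is strictly concave with the maximum (\ref{exc}). Since $\cE$ stays away from $\cE_*$, either the particle passes and $Q_0\ge cq$ throughout, or it is reflected at a zero of $Q_0/\delta$ which is uniformly simple in the variable $y$. In the latter case we work only up to a distance $c\ell(0)$ beyond that zero.

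We call {\em inner} the region $|x|\le C\ell(0)$ with a large $C$; in case (T) it is the whole zone. On the rest of the path, $Q_0$ is comparable to $q$.

For a passage, $\zeta=\zeta[Q_0]$ has $\zeta'=O_*(q^{1/2})$ and $\zeta'\ge cq^{1/2}$. For a reflection,
\begin{equation}\label{zeta}
\zeta=O_*\big((q\ell^2)^{1/3}\big),\qquad|\zeta'|\ge c\,(q/\ell)^{1/3}.
\end{equation}
In the inner region this is, after rescaling, the smoothness of the Langer variable at a simple zero and its smooth dependence on parameters \cite[Chap.~11]{Ol}. Outside it follows from $\frac23\zeta^{3/2}=\int\sqrt{Q_0}$, the integral from $x$ to the turning point being comparable to $q^{1/2}\ell$. In both cases $\{\zeta,x\}=O_*(\ell^{-2})$.

In case (G) also $Q_2=O_*(\ell^{-2})$. Hence
\begin{equation}\label{dQ}
Q_*-Q_0=O_*(\eps^2\ell^{-2})=O_*(\delta q),\qquad\partial_EQ_*=2+O_*(\delta).
\end{equation}
The estimates of $\zeta$ apply to $Q_0+\varsigma(Q_*-Q_0)/\delta$ for $0\le\varsigma\le\delta$, and the upper bounds are preserved by $\partial_\varsigma$. From now on $\zeta=\zeta[Q_*]$. Integrating in $\varsigma$ we get
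\begin{equation}\label{Delta}
\Delta:=\tfrac12\{\zeta,x\}-\tfrac12\{\zeta[Q_0],x\}=O_*(\delta\ell^{-2}).
\end{equation}

\medskip\noindent{\em Step 4: the solution at these vertices.} For a passage and for a reflection put, respectively,
\[
w=Q_*^{-1/4}\exp\Big(i\int_{y_\alpha}^0k+\frac i\eps\int_0^x\sqrt{Q_*}\Big),\qquad
w=\frac{2\sqrt\pi\,e^{-i\pi/4}}{\eps^{1/6}|\zeta'|^{1/2}}\exp\Big(i\int_{y_\alpha}^{x_*}k\Big)\mathrm{Ai}(-\eps^{-2/3}\zeta).
\]
Both functions solve exactly $\eps^2w''+Qw=0$ with $Q=Q_*+\frac{\eps^2}2\{\zeta,x\}$. The bounds $|\mathrm{Ai}(s)|\le C\langle s\rangle^{-1/4}$ and $|\mathrm{Ai}'(s)|\le C\langle s\rangle^{1/4}$, together with (\ref{zeta}), give
\[
|w|\le C|Q_*|^{-1/4},\qquad|\eps w'|\le Cq^{1/4}.
\]
The singularity of $|Q_*|^{-1/2}$ at $x_*$ is integrable in the rescaled variable. So $\|\ell^{-j}w\|\le C\|\ell^{-j}q^{-1/4}\|$, and in particular $\|w\|^2\le CL$; the logarithm occurs only in case (B). We define
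\begin{equation}\label{vS}
u^\circ_\alpha=Tv,\qquad v=\begin{cases}w&\text{in cases (T), (B),}\\ (\Phi+\eps^2\Phi_2)\,w+(\eps\Phi_1+\eps^3\Phi_3)\,\eps w'&\text{in case (G).}\end{cases}
\end{equation}
For a reflection we cut $v$ off smoothly at a distance of order $\ell(0)$ beyond $x_*$. The argument of the Airy function exceeds $c\delta^{-1/3}$ there, so the effect is negligible.

In cases (T) and (B), $\eps^2v''+2(E-G)v=O(\eps^2\ell^{-2})w$. Its squared norm is at most $C\delta^8\int\ell^{-4}q^{-1/2}dx\le C\delta^6$.

In case (G) write $v=A_0w+A_1\eps w'$. By (\ref{Qs}) and (\ref{Delta}), $Q=Q_0+\eps^2(Q_2+\Delta)$. Hence $\eps^2v''+2(E-G)v=N_0w+N_1\eps w'$, where
\begin{align*}
N_0&=\eps^2A_0''-\eps^2(Q_2+\Delta)A_0-2\eps QA_1'-\eps Q'A_1-2(G-\mu)A_0,\\
N_1&=2\eps A_0'+\eps^2A_1''-\eps^2(Q_2+\Delta)A_1-2(G-\mu)A_1 .
\end{align*}
We determine the $\Phi_j$, with $\Phi_1,\Phi_3\perp\Phi$, from
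\begin{align*}
(G-\mu)\Phi_1&=\Phi',\\
2(G-\mu)\Phi_2&=\Phi''-Q_2\Phi-2Q_0\Phi_1'-Q_0'\Phi_1,\\
2(G-\mu)\Phi_3&=2\Phi_2'+\Phi_1''-Q_2\Phi_1 .
\end{align*}
The first equation gives $\Phi_1=O_*(\ell^{-2})$. The second is solvable by the definition of $Q_2$, and gives the part $\Phi_2^\perp=O_*(\ell^{-3})$ orthogonal to $\Phi$. The third is solvable if
\[
2\langle\Phi,\Phi_2\rangle'=-\langle\Phi,2(\Phi_2^\perp)'+\Phi_1''\rangle .
\]
The right-hand side is $O_*(\ell^{-4})$, and we integrate it from $x=-2\rho$. Thus $\Phi_2=O_*(\delta^{-3})$ and $\Phi_3=O_*(\delta^{-3}\ell^{-2})$. What remains is
\[
N_0=-\eps^2\Delta\Phi+O(\eps^4\delta^{-3}\ell^{-2})=O(\delta^5\ell^{-2}),\qquad
N_1=-\eps^3\Delta\Phi_1+O(\eps^5\delta^{-3}\ell^{-4})=O(\delta^7\ell^{-4}).
\]
The norm of $N_0w+N_1\eps w'$ is therefore at most $C\delta^5\|\ell^{-9/4}\|+C\delta^7\|\ell^{-15/4}\|\le C\delta^{13/4}$.

In all three cases $\|\eps v'\|\le C$ and $\|v\|+\|\eps^2v''\|\le CL^{1/2}$, so (\ref{red}) gives the first part of (a). The factor $L^{1/2}$ is due only to the second term of (\ref{red}) at a barrier top. In the zone of such a vertex put $\hat T=T/\|T\|$, $\Upsilon=(g+\delta^3Z-G)\hat T$, and
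\[
\Lambda=\langle\hat T,\Upsilon\rangle\,|\hat T\rangle\langle\hat T|-|\Upsilon\rangle\langle\hat T|-|\hat T\rangle\langle\Upsilon| .
\]
Elsewhere put $\Lambda=0$. This operator is self-adjoint, is $O(\delta^3)$, and satisfies $\Lambda\hat T=-\Upsilon$. It cancels the term in question, and it adds $O(\delta^3)$ to the errors of all the other waves. This completes the proof of (a).

\medskip\noindent{\em Step 5: matching and dependence on the energy.} We use the standard decomposition
\begin{equation}\label{Ai}
2\sqrt\pi\,\mathrm{Ai}(-s)=a_0(s)+\sum_\pm a_\pm(s)\,e^{\pm i(\frac23s^{3/2}-\frac\pi4)} .
\end{equation}
Here $a_0$ is a Schwartz function, and $a_\pm=s^{-1/4}(1+O(s^{-3/2}))$ are symbols supported in $s\ge1$. On the allowed part of the collar, $\sqrt{Q_*}/\eps=k_n+O(\delta)$, $Q_*^{-1/4}=p_n^{-1/2}+O(\delta)$, and in case (G) $v=\Phi w+O(\delta)$. So (\ref{Ai}) and its derivative give (b), with the factor $-i$ for a reflection.

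In case (G) we must also identify $\Phi$. We fix its phase so that it is $(1,0)+O(\delta)$ on the incoming side of the collar, in the basis $(\varphi_n,\varphi_m)$. For a passage, write it as $e^{i\vartheta}(\cos\varsigma,-e^{-i\phi}\sin\varsigma)$ with $\phi=\arg G_{nm}$. The condition $\langle\Phi,\Phi'\rangle=0$ reads $\vartheta'=\phi'\sin^2\varsigma$. The function $\sin^2\varsigma$ differs from the indicator of $x>0$ by $O(\delta^2\ell^{-2})$. On the outgoing side we therefore have $\vartheta=\phi(x)-\phi(0)+O(\delta)$, and $\Phi=(0,-W_{mn}(0)/|W_{mn}(0)|)+O(\delta)$, as required.

For (c) we insert (\ref{Ai}) with $s=\eps^{-2/3}\zeta$. By (\ref{zeta}), $|\partial_E^js|\le C_j\delta^{-5j/3}\langle s\rangle$, which together with the $O_*$ bounds gives the estimate of the amplitudes. Each phase $S$ is the integral of $p_n$, continued by that of $\sqrt{Q_*}$, along the path from $y_\alpha$ to $x$ or to $x_*$. By (\ref{dQ}), $\partial_ES$ is the corresponding travel time up to a factor $1+O(\delta)$, so it exceeds $6\tau$.

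Outside the inner region $\partial_E\sqrt{Q_*}=O_*(q^{-1/2})$, and this part of the path contributes $O(L\delta^{-j})$ to $\partial_E^{j+1}S$. By rescaling, the inner part contributes $O(\delta^{-j})$, unless the path ends at a small rescaled distance $D>0$ from $x_*$. It then contributes $O((q(0)D)^{-j})$. On the support of $a_\pm$ we have
\[
q(0)D\ge c\big(\eps q(0)/\ell(0)\big)^{2/3}\ge c\,\delta^{5/3}.
\]
This proves (\ref{symb}). Prolonging the path along $\alpha'$ gives the statements about $U_{\alpha'\alpha}$ and $U_{\alpha'\alpha}u_{\alpha'}$. \ep

\noindent{\bf Proof of Lemma~\ref{packet}:} We drop the index $n_0$. Since $|dE|=\delta p(a,E)|d\xi|$, we have $\|f\|\le1$. Moreover $\partial_E^jf=O(\delta^{-1/2-j})$, so integration by parts shows that $f$ is admissible. With $x=a+\delta y$,
\[
\psi_f=\frac{\chi^0\,T}{\sqrt{2\pi\delta}}\int\Big(\frac{p(a,E)}{p(x,E)}\Big)^{1/2}e^{i\Theta}\,\kappa_0\,\hat\phi_1(\xi)\,d\xi,\qquad\Theta=\operatorname{sign}(\eta)\int_a^xk .
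\]
Taylor's formula gives
\[
\Theta=\frac{\eta y}\delta-\frac{\lambda'(a)}{2\eta}y^2+\xi y+\Theta_1,\qquad|\partial_\xi^j\Theta_1|\le C_j\delta\langle y\rangle^3\langle\xi\rangle .
\]
For $|y|\le\delta^{-1/4}$ we replace $e^{i\Theta_1}$ and the square root by one. We also replace $\kappa_0$ by $1$ in the regular case and by $\sigma(\eta\xi+W_0(a))$ in the critical case. After four integrations by parts in $\xi$, the integral is seen to change by $O(\delta\langle y\rangle^{-1})$, which contributes $O(\delta)$ to the norm. For $|y|\ge\delta^{-1/4}$ we have $|\partial_\xi\Theta|\ge c|y|$, and the higher derivatives are $O(|y|)$. This region is therefore negligible, both before and after the replacement.

Since $T=\varphi_{n_0}+O(\delta)$, we are left with the wave packet (\ref{WP}), in which $\hat\phi_1$ is multiplied by $\sigma(\eta\xi+W_0(a))$ in the critical case. Its distance from $\mathrm{WP}\phi$ is $\Delta_\phi$. \ep

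\end{document}
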